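# A short proof for two examples of asymptotic $\ell_1$ Banach spaces

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** *We give a short, self-contained proof of the theorem of Argyros and Deliyanni that an asymptotic $\ell_1$ space of Tsirelson type can be arbitrarily distortable with an unconditional basis, and can also be hereditarily indecomposable. Both examples are reflexive. The upper estimates for both come from one induction, which bounds the Schreier order of the set of blocks on which a norming functional is large.*

## Introduction

Arbitrary distortion was first exhibited by Schlumprecht [Schl]. Gowers and Maurey [G-M] combined his norm with the coding of Maurey and Rosenthal [Ma-R] and obtained a space without unconditional basic sequences, which is even hereditarily indecomposable. Answering a question of Gowers, Argyros and Deliyanni [Ar-D] showed that both phenomena occur among asymptotic $\ell_1$ spaces.

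A space is *$\lambda$-distortable* if it has an equivalent norm $|\cdot|$ such that every infinite dimensional subspace contains vectors $y,u$ with $\|y\|=\|u\|=1$ and $|y|\ge\lambda|u|$. It is *arbitrarily distortable* if this holds for all $\lambda$. It is *hereditarily indecomposable* if no two of its closed infinite dimensional subspaces form a topological direct sum. A space with a basis is *asymptotic $\ell_1$* if, for some $c>0$,
$$\|x_1+\dots+x_n\|\ge c\,(\|x_1\|+\dots+\|x_n\|)$$
whenever $x_1<\dots<x_n$ are blocks supported in $[n,\infty)$.

The prototype of such a space is Tsirelson's [T], in the form given by Figiel and Johnson [F-J]. Its norm is built from the Schreier family $\mathcal S_1$ and the factor $1/2$. The mixed Tsirelson space $T[(\mathcal S_{n_j},1/m_j)_j]$ of [Ar-D] uses a sequence of Schreier families and factors. Its norm satisfies
$$\|x\|=\max\Big\{\|x\|_\infty,\ \sup_j\frac1{m_j}\sup\sum_r\|E_rx\|\Big\},$$
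where the inner supremum runs over successive sets $E_r$ whose minima form a member of $\mathcal S_{n_j}$. We prove the following.

**Theorem** (Argyros–Deliyanni). *There are reflexive asymptotic $\ell_1$ spaces $X_u$ and $X$ with these properties.*

1. *$X_u$ is a mixed Tsirelson space, has a $1$-unconditional basis, and is arbitrarily distortable.*
2. *$X$ is hereditarily indecomposable, and so contains no unconditional basic sequence.*

Our spaces $X_u$ include the first example of [Ar-D]. Our $X$ is a variant of the second.

In [Ar-D] and [Ar-D-K-M], a norming functional is analysed into all the functionals from which it was built. The blocks are cut according to this analysis, and a dominating functional acting on the unit vectors is constructed. This transfer, now called the basic inequality, is repeated with further case distinctions for the conditional space. The distortion result was extended in [An-O]. The simplest earlier proof of the whole theorem that we know is due to Gasparis [Ga]. He encodes the norming functionals by trees and proves a decomposition lemma for them. A Ramsey-type theorem then converts norm estimates into bounds on the level sets $\{k:|f(x_k)|\ge\delta\}$. For indecomposability he estimates alternating sums with decreasing coefficients by means of conditional Schreier norms.

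We bound the level sets first, by induction on the threshold $\delta$ (Proposition 2.3), and obtain the norm estimates by averaging. For the unit vector basis, such bounds appear in [Ar-D, Proposition 1.4] and [Ar-D-K-M, Lemma 1.12]. The point here is that they can be proved directly for blocks, in a form that allows each functional of small weight $1/m_i$ three exceptional blocks. In this form one proposition gives distortion, reflexivity and indecomposability. No trees of functionals, basic inequality, auxiliary norm, Ramsey theorem or monotonicity of coefficients is needed.

The remaining ideas are inherited. The passage from $\ell_1$-like averages to rapidly increasing sequences and then to coded sequences is the scheme of [G-M] and [Ar-D]. Special convex combinations come from [Ar-D], and Lemma 2.5(b) is James's blocking argument [J] as used there. In Section 3 the coded functionals vanish on the corresponding vectors, and we admit subsequences of coded sequences. For these two devices compare [Ar-H] and [Ar-Mo], respectively.

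## 1. Preliminaries

Scalars are real. For $f,x\in c_{00}$ we write $f(x)=\sum_nf(n)x(n)$. The restriction of $x$ to a set $E$ is $Ex$, and $\operatorname{ran}x$ is the smallest interval containing $\operatorname{supp}x$. For sets, $E<F$ means $\max E<\min F$. For vectors, $x<y$ refers to the supports.

A *block sequence* is an infinite sequence $x_1<x_2<\cdots$ of nonzero vectors of $c_{00}$, and its linear span is a *block subspace*. We always take block sequences to be supported in $[3,\infty)$, which costs at most two terms.

### (a) Generalized Schreier families

**1.1 Definition** ([Al-Ar]). $\mathcal S_0$ consists of the empty set and the singletons. $\mathcal S_{n+1}$ consists of the empty set and the unions of nonempty sets $F_1<\dots<F_N$ in $\mathcal S_n$ with $N\le\min F_1$.

Immediate inductions show that these families increase with $n$, are closed under taking subsets, and are *spreading*: moving the elements of a member to the right gives a member. Also, for nonempty sets $F_r$,
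$$F_1<\dots<F_N\ \text{ in }\mathcal S_p,\quad \{\min F_r\}_r\in\mathcal S_n\quad\Longrightarrow\quad\bigcup_rF_r\in\mathcal S_{n+p}.\tag{1}$$

A finite, possibly empty, family of successive nonzero vectors is *$n$-admissible* if the minima of their supports form a member of $\mathcal S_n$. Admissibility is preserved when we pass to a subfamily, or replace the vectors by nonzero vectors supported in their respective ranges. Zero terms in such families are always discarded.

### (b) Tsirelson type norms

Let $2=m_0<m_1<\cdots$ and $1=n_0<n_1<\cdots$ be integers.

**1.2 Definition.** A sequence $(W_j)_{j\ge0}$ of subsets of $c_{00}$ is a *norming system* if, with $W=\{\pm e_n:n\in\mathbf N\}\cup\bigcup_jW_j$, the following hold.

- (N1) $W$ is symmetric and closed under restriction to intervals, and $\|f\|_\infty\le1$ for $f\in W$.
- (N2) Every member of $W_j$ has the form $m_j^{-1}\sum_rf_r$ for an $n_j$-admissible family $(f_r)$ in $W$.
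- (N3) If $j$ is even, every functional of this form belongs to $W_j$.

The *space of the system* is the completion of $c_{00}$ under $\|x\|=\sup_{f\in W}f(x)$.

**1.3 Proposition.** *In the space of a norming system, $(e_n)$ is a normalized, bimonotone, boundedly complete basis. If $j$ is even and $(x_r)$ is $n_j$-admissible, then*
$$\Big\|\sum_rx_r\Big\|\ge\frac1{m_j}\sum_r\|x_r\|.\tag{2}$$
*In particular, the space is asymptotic $\ell_1$ with $c=1/2$.*

**Proof.** By (N1) the basis is normalized and bimonotone, and each $x_r$ is almost normed by some $f_r\in W$ supported in $\operatorname{ran}x_r$. The functional $m_j^{-1}\sum f_r$ belongs to $W$ by (N3), which gives (2). The case $j=0$ is the asymptotic $\ell_1$ estimate. If a block sequence satisfies $\|x_k\|\ge\eta>0$, then $\|x_n+\dots+x_{2n-1}\|\ge n\eta/2$, so its partial sums are unbounded. Thus the basis is boundedly complete. $\square$

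We use two textbook facts about bases (see [L-T, Sections 1.a and 1.b]).

- (F1) A space with a shrinking, boundedly complete basis is reflexive.
- (F2) Given an infinite dimensional subspace $Y_0$ and $\eta>0$, there is a block subspace $Y$ such that each $y\in Y$ is within $\eta\|y\|$ of a vector of $Y_0$.

### (c) Special convex combinations

For a block sequence $(x_k)$ we write $l_k=\max\operatorname{supp}x_k$.

**1.4 Definition.** Let $n\ge1$ and $\varepsilon>0$. A convex combination $\sum_{k\in F}a_kx_k$ with all $a_k>0$ is an *$(\varepsilon,n)$-special convex combination* (s.c.c.) if $(x_k)_{k\in F}$ is $n$-admissible and every $G\in\mathcal S_{n-1}$ has mass at most $\varepsilon$. Here the *mass* of $G$ is $\sum\{a_k:k\in F,\ l_k\in G\}$.

**1.5 Lemma.** *Every block sequence has an $(\varepsilon,n)$-s.c.c., for all $n\ge1$ and $\varepsilon>0$.*

**Proof.** Fix an integer $N\ge2/\varepsilon$ and discard the terms whose supports begin before $N$. For $n=1$, take the mean of $N$ terms.

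To pass from $n$ to $n+1$, apply the inductive hypothesis to tails of the sequence. We obtain $y_1<\dots<y_N$, where $y_s$ is an $(\varepsilon_s,n)$-s.c.c., with
$$\varepsilon_1=1,\qquad \varepsilon_{s+1}=\frac1{N\max\operatorname{supp}y_s}.$$
Let $y=N^{-1}\sum y_s$. By (1), the $x_k$ occurring in $y$ form an $(n+1)$-admissible family.

Let $G\in\mathcal S_n$ be a nonempty subset of $\operatorname{supp}y$, with $\min G\in\operatorname{supp}y_s$. Then $G$ is a union of at most $\max\operatorname{supp}y_s$ members of $\mathcal S_{n-1}$. Its mass in $y_r$ is therefore $0$ for $r<s$, at most $1$ for $r=s$, and at most $1/N$ for $r>s$. So its mass in $y$ is at most $2/N\le\varepsilon$. $\square$

## 2. Definition of the space $X_u$

For $j\ge1$ put
$$d_j=\lceil2\log_2m_j\rceil,\qquad q_j=n_{j-1}+1.$$
From now on we assume that
$$m_j\ge m_{j-1}^2,\qquad n_j\ge(d_j+2)(q_j+1)\qquad(j\ge1).\tag{3}$$

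Let $(K_j)_{j\ge0}$ be the smallest system of sets such that, for every $j$, the set $K_j$ contains $m_j^{-1}\sum f_r$ whenever $(f_r)$ is an $n_j$-admissible family in $K=\{\pm e_n\}_n\cup\bigcup_iK_i$. By induction on the construction, the members of $K$ have coordinates in $[-1,1]$, and $K$ is closed under arbitrary restrictions and changes of signs of coordinates. Hence $(K_j)$ is a norming system, and $(e_n)$ is $1$-unconditional in its space. This space is
$$X_u=T[(\mathcal S_{n_j},1/m_j)_{j=0}^\infty].$$

**Remark.** The parameters of [Ar-D] satisfy (3). There $m_j>m_{j-1}^{m_{j-1}}$, and $n_j$ is the product of an integer larger than $\log_2m_j$ and an integer $s_j$. For some $k\ge n_{j-1}$, a convex combination of basis vectors with support in $\mathcal S_{s_j}$ has norm less than $m_{j+1}^{-4}\le2^{-16}$ in $T[\mathcal S_k,1/2]$. That norm is at least $2^{-\lceil s_j/k\rceil}$, so $s_j\ge16n_{j-1}$, and (3) follows.

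*For the rest of this section $(W_j)$ is an arbitrary norming system.* The results will thus apply both to $X_u$ and to $X$.

### A. Estimates on level sets

**2.1 Definition.** Given a block sequence $(x_k)$, a functional $f\in c_{00}$ and $t>0$, the *level set* of $f$ is
$$B(f,t)=\{l_k:|f(x_k)|>t\}.$$

If $x$ is an $(\varepsilon,n)$-s.c.c. of $(x_k)$, then by definition
$$B(f,t)\in\mathcal S_{n-1}\quad\Longrightarrow\quad|f(x)|\le t+\varepsilon\sup_k|f(x_k)|.\tag{4}$$

**2.2 Lemma.** *If $(f_r)_{r=1}^N$ is $n$-admissible and $B(f_r,t)\in\mathcal S_p$ for all $r$, then $B(\sum_rf_r,t)\in\mathcal S_{n+p+1}$.*

**Proof.** Put $h=\sum f_r$, $b_r=\min\operatorname{supp}f_r$ and $b_{N+1}=\infty$. The sets $B_r=B(h,t)\cap[b_r,b_{r+1})$ partition $B(h,t)$.

If $l_k\in B_r$ is not the least element of $B_r$, then $x_k$ is supported in $(b_r,b_{r+1})$, so $h(x_k)=f_r(x_k)$. A nonempty $B_r$ therefore consists of one point, which is at least $3$, followed by a subset of $B(f_r,t)$. Hence $B_r\in\mathcal S_{p+1}$. Since $\min B_r\ge b_r$, the minima of the nonempty $B_r$ form a member of $\mathcal S_n$. Now apply (1). $\square$

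The next proposition is the main estimate.

**2.3 Proposition.** *Let $j\ge1$ and $\delta\ge m_j^{-2}$, and let $(x_k)$ be a block sequence in the unit ball. Suppose that $B(f,\delta)$ has at most three points for every $f\in\bigcup_{i\ge j}W_i$. Then*
$$B(f,\delta)\in\mathcal S_{d_jq_j}\qquad\text{for every }f\in W.$$

**Proof.** Put $t_d=\max\{\delta,2^{-d}\}$, so that $t_{d_j}=\delta$. We show by induction on $d$ that $B(f,t_d)\in\mathcal S_{dq_j}$ for all $f\in W$. For $d=0$ these sets are empty.

Assume the assertion for $d$, and let $f\in W$. If $f=\pm e_n$, or if $f\in W_i$ with $i\ge j$, then $B(f,t_{d+1})$ has at most three points and so belongs to $\mathcal S_1$. Otherwise $f=m_i^{-1}\sum f_r$ with $i<j$ and $(f_r)$ an $n_i$-admissible family in $W$. Since $m_it_{d+1}\ge2t_{d+1}\ge t_d$, Lemma 2.2 gives
$$B(f,t_{d+1})\subset B\Big(\sum_rf_r,\,t_d\Big)\in\mathcal S_{n_i+dq_j+1}\subset\mathcal S_{(d+1)q_j}.\qquad\square$$

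### B. Estimates on block sequences

**2.4 Definition.** A vector $u$ is *$j$-flat* if $\|u\|\le1$ and $|f(u)|\le2/m_i$ for all $i<j$ and $f\in W_i$.

**2.5 Lemma.** *Let $j\ge1$.*

(a) *Every $(1/m_j,\,q_j+1)$-s.c.c. of a block sequence in the unit ball is $j$-flat.*

(b) *If $j$ is even, every block subspace $Y$ contains a $j$-flat vector of norm greater than $1/2$.*

**Proof.** (a) Let $f=m_i^{-1}\sum f_r\in W_i$ be as in (N2), with $i<j$. The sets $B(f_r,1)$ are empty, so $B(f,1/m_i)\in\mathcal S_{q_j}$ by Lemma 2.2. By (4), the absolute value of $f$ on the s.c.c. is at most $1/m_i+1/m_j\le2/m_i$.

(b) Suppose not, and take a normalized block sequence $(x_k)$ in $Y$. Form successive $(1/m_j,q_j+1)$-s.c.c.'s of it. They are $j$-flat, so their norms are at most $1/2$. Doubling them gives another block sequence in the unit ball of $Y$, to which the same operation applies.

After $d_j$ operations we have a vector $2^{d_j}\sum a_kx_k$ of norm at most $1$. By (1), $\sum a_kx_k$ is a convex combination of a $d_j(q_j+1)$-admissible family, and this family is $n_j$-admissible by (3). Then (2) gives $1\ge2^{d_j}/m_j\ge m_j$, a contradiction. $\square$

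**2.6 Definition.** Let $j\ge2$ be even. A vector $x$ is *$j$-exact* if $\|x\|\le3$ and
$$\Big|\sum_rg_r(x)\Big|\le\frac3{m_i}$$
whenever $i\le j$ and $(g_r)$ is an $n_{j-1}$-admissible family in $\bigcup\{W_s:s\ge i,\ s\ne j\}$.

**2.7 Proposition.** *Let $j\ge2$ be even, and let $(u_p)$ be a block sequence in which each $u_p$ is $p$-flat. There is a convex combination $v$ of an $(n_j-1)$-admissible subfamily of $(u_p)$ such that $m_jv$ is $j$-exact.*

**Proof.** Choose $p_1<p_2<\cdots$ with $m_{p_{k+1}}\ge m_j^2\|u_{p_k}\|_{\ell_1}$, and put $x_k=u_{p_k}$. Level sets will refer to $(x_k)$. Let $v$ be an $(m_j^{-3},\,n_j-1)$-s.c.c. of $(x_k)$. By (3) we have $(d_j+2)q_j\le n_j-2$, so (4) applies to $v$ for every level set in $\mathcal S_{(d_j+2)q_j}$.

Let $g\in W_s$. If $s<p_k$, then $|g(x_k)|\le2/m_s$ by flatness. If $s\ge p_{k+1}$, then $|g(x_k)|\le\|x_k\|_{\ell_1}/m_s\le m_j^{-2}$, because $\|g\|_\infty\le1/m_s$. Consequently
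$$|g(x_k)|\le\max\{2/m_s,\ m_j^{-2}\}\qquad\text{for all but at most one }k.\tag{5}$$
Proposition 2.3 therefore applies with $\delta=2/m_j$, and gives
$$B(f,2/m_j)\in\mathcal S_{d_jq_j}\qquad(f\in W).\tag{6}$$
By (4), $\|m_jv\|\le2+m_j^{-2}\le3$.

Now let $i$ and $(g_r)$ be as in Definition 2.6, and put $t=2/(m_im_j)$. Consider a term $g_r\in W_s$, where $s\ge i$ and $s\ne j$.

- If $s>j$, then $m_s\ge m_j^2$ and $t\ge2/m_j^2$, so $B(g_r,t)$ has at most one point by (5).
- If $s<j$, then $m_st\ge2/m_j$, so $B(g_r,t)\in\mathcal S_{(d_j+1)q_j}$ by (N2), (6) and Lemma 2.2.

One more application of Lemma 2.2 shows that $h=\sum g_r$ satisfies $B(h,t)\in\mathcal S_{(d_j+2)q_j}$. Also $|h(x_k)|\le m_j$, since $h/m_j\in W$ by (N3). By (4),
$$|h(m_jv)|\le m_j\big(t+m_j^{-3}m_j\big)=\frac2{m_i}+\frac1{m_j}\le\frac3{m_i}.\qquad\square$$

**2.8 Corollary.** *Let $j\ge2$ be even and let $Y,Z$ be block subspaces. There are $j$-exact vectors $y\in Y$ and $z\in Z$ with $y<z$, and a functional $f\in W_j$ supported in $\operatorname{ran}(y+z)$, such that $f(y)=f(z)=1/2$.*

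**Proof.** Apply Lemma 2.5(b) to tails of $Y$. This gives a block sequence $(u_p)$ in $Y$ with $u_p$ being $p$-flat and $\|u_p\|>1/2$. Choose $h_p\in W$ supported in $\operatorname{ran}u_p$ with $h_p(u_p)>1/2$.

Let $v=\sum_{p\in F}a_pu_p$, with $a_p>0$, be given by Proposition 2.7, and put $f'=m_j^{-1}\sum_{p\in F}h_p$. Then $f'(m_jv)>1/2$. Scaling down preserves exactness, so a multiple $y$ of $v$ is $j$-exact and satisfies $f'(y)=1/2$.

Construct $z>y$ and $f''$ in the same way from a tail of $Z$. The families defining $f'$ and $f''$ are $(n_j-1)$-admissible, so together they form an $n_j$-admissible family. Thus $f=f'+f''$ belongs to $W_j$ and has the required properties. $\square$

**2.9 Corollary.** *The space of any norming system, and in particular $X_u$, is reflexive and arbitrarily distortable.*

**Proof.** If the basis were not shrinking, some bounded functional would be at least $1$ on all terms of a normalized block sequence. By Lemma 2.5(a), this sequence has successive convex combinations $u_p$ that are $p$-flat. By Proposition 2.7 it then has convex combinations of norm at most $3/m_j$ for every even $j\ge2$, which is impossible. Reflexivity follows from Proposition 1.3 and (F1).

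For even $j\ge2$ put
$$|x|_j=\sup_{f\in W_j}|f(x)|.$$
By (N3), $\|x\|/m_j\le|x|_j\le\|x\|$, so this is an equivalent norm. In any block subspace, Corollary 2.8 gives a vector $y$, and Lemma 2.5(b) gives a $(j+2)$-flat vector $u$, with
$$\frac{|y|_j}{\|y\|}\ge\frac16,\qquad\frac{|u|_j}{\|u\|}\le\frac4{m_j}.$$
By (F2), the space is $\lambda$-distortable for every $\lambda<m_j/24$. $\square$

This proves part 1 of the Theorem.

## 3. The space $X$

We keep the operations of even index and restrict those of odd index. Fix an injection $\sigma$ into $\{2,4,6,\dots\}$, defined on the finite sequences of vectors of $c_{00}$ with rational coordinates, including the empty sequence.

Let $(L_j)_{j\ge0}$ be the smallest system of sets closed under the following two rules, where $L=\{\pm e_n\}_n\cup\bigcup_iL_i$.

(i) If $j$ is even and $(f_r)$ is an $n_j$-admissible family in $L$, then $m_j^{-1}\sum f_r\in L_j$.

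(ii) Let $j$ be odd. Suppose that $g_1<\dots<g_N$ are nonzero and
$$g_r\in L_{i_r},\qquad\text{where } i_r=\sigma(g_1,\dots,g_{r-1})\qquad(1\le r\le N).$$
Let $F\subset\{r\le N:i_r>j\}$ be such that $(g_r)_{r\in F}$ is $n_j$-admissible. Then, for every interval $E$,
$$\pm\frac1{m_j}\sum_{r\in F}Eg_r\in L_j.$$

Every functional arises from finitely many applications of these rules. By induction, the coordinates are rational and lie in $[-1,1]$, and each $L_j$ is symmetric and closed under restriction to intervals. It follows that $(L_j)$ is a norming system. Let $X$ be its space. By Proposition 1.3 and Corollary 2.9, $X$ is a reflexive asymptotic $\ell_1$ space.

**3.1 Proposition.** *Let $Y,Z$ be block subspaces of $X$ and let $j$ be odd. There are $y\in Y$ and $z\in Z$ with*
$$\|y+z\|\ge\frac1{m_j},\qquad\|y-z\|\le\frac{12}{m_j^2}.$$

**Proof.** Apply Corollary 2.8 repeatedly to tails of $Y$ and $Z$, using at the $k$-th step the index
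$$j_k=\sigma(f_1,\dots,f_{k-1}).$$
We obtain $y_1<z_1<y_2<z_2<\cdots$ and $f_k\in L_{j_k}$ such that $y_k\in Y$ and $z_k\in Z$ are $j_k$-exact, $f_k$ is supported in $\operatorname{ran}(y_k+z_k)$, and $f_k(y_k)=f_k(z_k)=1/2$. Put
$$x_k=\tfrac16(y_k-z_k).$$
Then $\|x_k\|\le1$ and $f_k(x_k)=0$.

The $j_k$ are distinct, so there is $k_0$ with $j_k>j$ for all $k\ge k_0$. We work with the block sequence $(x_k)_{k\ge k_0}$. For these $k$ we have $n_j\le n_{j_k-1}$. Exactness of $y_k$ and $z_k$, with $i=j+1$, therefore gives
$$\Big|\sum_rh_r(x_k)\Big|\le\frac1{m_{j+1}}\le\frac1{m_j^2}\tag{7}$$
for every $n_j$-admissible family $(h_r)$ in $\bigcup\{L_s:s>j,\ s\ne j_k\}$.

*Claim.* If $g\in L_s$ and $s\ge j$, then $|g(x_k)|\le m_j^{-2}$ for all but at most three $k\ge k_0$.

If $s>j$, apply (7) to the single functional $g$. The only possible exception is the $k$ with $j_k=s$.

If $s=j$, write $g=\pm m_j^{-1}\sum_{r\in F}Eg_r$ as in rule (ii). Exclude the at most two $k$ for which $Ex_k$ is neither $0$ nor $x_k$. Exclude also the least $k\le N$ with $g_k\ne f_k$, if there is one. Let $k\ge k_0$ be any other index.

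Suppose that $i_r=j_k$ for some $r\in F$. Since $\sigma$ is injective, $r=k$ and
$$(g_1,\dots,g_{k-1})=(f_1,\dots,f_{k-1}).$$
As $k$ is not the first index of disagreement, $g_k=f_k$ as well. Hence
$$(Eg_r)(x_k)=f_k(Ex_k)=0.$$
The terms $Eg_r$ with $r\in F$ and $i_r\ne j_k$ form a family to which (7) applies. Thus $|g(x_k)|\le m_j^{-2}$, and the claim is proved.

By the claim and Proposition 2.3,
$$B(f,m_j^{-2})\in\mathcal S_{d_jq_j}\subset\mathcal S_{n_j-1}\qquad(f\in L).$$
Let $x=\sum_{k\in A}a_kx_k$ be an $(m_j^{-2},n_j)$-s.c.c. of $(x_k)_{k\ge k_0}$. Then $\|x\|\le2/m_j^2$ by (4). Put
$$y=\sum_{k\in A}a_ky_k,\qquad z=\sum_{k\in A}a_kz_k.$$
We have $\|y-z\|=6\|x\|\le12/m_j^2$.

On the other hand, $(f_k)_{k\in A}$ is $n_j$-admissible because $(x_k)_{k\in A}$ is. Rule (ii), applied to $f_1,\dots,f_{\max A}$, shows that $m_j^{-1}\sum_{k\in A}f_k\in L_j$. This functional takes the value $1/m_j$ at $y+z$. $\square$

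**3.2 Corollary.** *$X$ is hereditarily indecomposable and contains no unconditional basic sequence.*

**Proof.** Suppose that two closed infinite dimensional subspaces $Y_0,Z_0$ form a topological direct sum. Then for some $c>0$,
$$\|y-z\|\ge c\,(\|y\|+\|z\|)\qquad(y\in Y_0,\ z\in Z_0).$$
By (F2), the same inequality with $c/2$ in place of $c$ holds for two block subspaces $Y,Z$. Proposition 3.1 then gives $c/2\le12/m_j$ for every odd $j$, a contradiction.

Finally, the closed spans of the even and of the odd terms of an unconditional basic sequence would form such a direct sum. $\square$

This proves part 2 of the Theorem.
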